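\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand\R{\mathbb R}
\newcommand\cE{\mathscr E}
\newcommand\cR{\mathscr R}
\newcommand\cD{\mathscr D}
\newcommand\cG{\mathscr G}
\newcommand\cV{\mathscr V}
\newcommand\cW{\mathscr W}
\newcommand\ts{\mathsf t}
\newcommand\Diss{\mathrm{Diss}}
\renewcommand\d{\mathrm d}
\newcommand\eps{\varepsilon}
\newcommand\weak{\rightharpoonup}
\newcommand\weaks{\stackrel{*}{\rightharpoonup}}
\newcommand\jump[1]{[\![#1]\!]}

\begin{document}

\title{Stress-driven mixed-mode delamination of elastic bodies:\\
exact energy balance and the law of jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quasistatic rate-independent delamination of linearly elastic bodies in Signorini contact is considered, with a toughness depending on the fracture mode, with an interfacial plastic slip, or with both. The limits of the semi-implicit scheme are identified as the time step $\tau$, a relaxation time $\chi\ge0$ and the mesh size vanish. They obey the failure criterion pointwise on the interface, conserve energy between jumps, and jump by an explicit law determined by $\lambda=\lim\chi/\tau$. In particular, the inviscid engineering (non-associative) model has solutions. Without slip the description is exact, up to a vanishing tolerance in the toughness. All vanishing-viscosity limits obey the law with $\lambda=\infty$, and their defect measures are carried by the jump times. For bounded $\lambda$, a two-dimensional specimen is constructed in which the scheme keeps about two thirds of the adhesive, while every vanishing-viscosity limit loses practically all of it.
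\end{abstract}

\section{Introduction}

Glued joints and laminates commonly fail by \emph{delamination}, and the energy this takes depends strongly on whether the interface is opened (Mode I) or sheared (Mode II). Under slow loading the process is modelled as rate independent, with elastic bodies and with Fr\'emond's damage variable on the interface \cite{Fre}. The stored energy is then nonconvex, and gradual debonding alternates with sudden ruptures. A useful theory has to describe both regimes.

Two mode-sensitive models are in use. In the engineering, or \emph{non-associative}, model the toughness is a prescribed function of the mode-mixity angle \cite{HS,TMGP}. To our knowledge, it has been analysed only for viscous bodies, under further assumptions that make the displacement continuous: higher gradients in \cite{RR}, and a growth exponent above the dimension in \cite{KPR}. The purely elastic case is pointed out as unresolved in \cite{PMR,RPM15}. The obstacle is that the rate of damage is a measure on the debonding front. It multiplies a function of the displacement, which jumps in time and is not known to be continuous in space. The second model \cite{RKZ,RMP} has a constant toughness and obtains the sensitivity from an interfacial plastic slip.

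For the latter model, Roub\'\i\v cek, Panagiotopoulos and Manti\v c \cite{RPM15} proved that a semi-implicit scheme, with two convex minimisations per time step, converges to \emph{local solutions}. These satisfy only an energy inequality and form a very wide class. That the limits are physically right was supported by computations, namely by an approximate maximum-dissipation principle \cite{Rou15} and by the agreement with vanishing-viscosity solutions observed in \cite{RPM13}. It was suggested in \cite[Sect.\,5]{RPM15} that the energy lost by the scheme should be the mass of the defect measure left by a vanishing Kelvin--Voigt viscosity. Such measures were introduced in \cite{Rou13}, see also \cite{Sca}, but were not expressed in terms of the limit process in any generality.

For other systems, jumps have been described. Parametrised and balanced-viscosity solutions \cite{EM,MRS} jump along viscous orbits, and Mielke and Rossi \cite{MR} constructed them for a regularised adhesive contact with viscous damage. Jumps made of discrete minimisation steps appear in visco-energetic solutions \cite{MS,Ros} and in fully iterated alternate minimisation for phase-field fracture \cite{KN}. For finite-dimensional gradient flows, Scilla and Solombrino \cite{SS} showed that the ratio of viscosity to time step decides between the two kinds of jumps. Our solution concept borrows from all these works. Their results do not cover the present problem, where the damage has neither compactness nor viscosity, the dissipation depends on the state, and the scheme never minimises jointly.

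The aim of this article is to identify the limits of the scheme and of vanishing viscosity, for both models at once, and to decide whether they agree. The main observation is that the displacement is $\frac12$-H\"older continuous as a function of the dissipated energy, uniformly in all parameters. Since traces lie in $L^4$, Kolmogorov's chaining argument turns this into continuity of the history of almost every point of the interface. The flow rule then has a pointwise meaning and passes to the limit, with no elliptic regularity.

The models are recalled in Section~\ref{s:model}, and solutions are defined in Section~\ref{s:sol}. Section~\ref{s:disc} contains the main convergence result, Proposition~\ref{p:conv}, which includes existence for the inviscid engineering model. Section~\ref{s:visc} treats the vanishing-viscosity limit and shows that, without slip, every solution is a limit of the scheme with a vanishing tolerance. The example in Section~\ref{s:ex} shows that the expected agreement between the inviscid scheme and vanishing viscosity is false in general, both for the final state and for the lost energy. The viscous jump law is recovered, at the same cost per step, by running the scheme with $\chi\to0$ and $\tau/\chi\to0$. Uniqueness is not claimed, and convergence holds along subsequences.

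\section{Quasistatic mixed-mode delamination models}\label{s:model}

Let $\Omega_1,\Omega_2\subset\R^d$, $d=2,3$, be disjoint bounded Lipschitz domains glued along $\Gamma$, a finite union of Lipschitz surfaces with Lipschitz relative boundaries. Each body is clamped on a part of its boundary of positive measure, and $V$ is the corresponding subspace of $H^1(\Omega_1\cup\Omega_2;\R^d)$. As in \cite{RPM15}, Dirichlet data are absorbed in the load $f$. The slip $\pi$ belongs to $P=H^1(\Gamma;\R^{d-1})$. The model \emph{without slip} is obtained for $P=\{0\}$. We put
\[
q=(u,\pi)\in Q:=V\times P,\qquad K:=\{q;\ \jump{u}_{\rm N}\ge0\},\qquad w=Wq:=\jump u-\mathbb T\pi .
\]
Here $\jump u$ is the jump across $\Gamma$, the subscripts N and T denote normal and tangential parts, and the bounded measurable field $\mathbb T$ maps $\R^{d-1}$ onto the tangent space. With $\phi(w)=\frac12\kappa_{\rm N}w_{\rm N}^2+\frac12\kappa_{\rm T}|w_{\rm T}|^2$ and the damage variable $\zeta:\Gamma\to[0,1]$, we define
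\begin{subequations}
\begin{align}
&\|q\|^2:=\int_{\Omega_1\cup\Omega_2}\mathbb Ce(u){:}e(u)\,\d x+\int_\Gamma\kappa_{\rm H}|\pi|^2+\kappa_{\rm G}|\nabla_{\!\rm S}\pi|^2\,\d S,\\
&\cE(t,q,\zeta):=\tfrac12\|q\|^2+\int_\Gamma\zeta\phi(Wq)\,\d S-\langle f(t),q\rangle,\qquad
\cR(q):=\int_\Gamma\sigma_{\rm yield}|\pi|\,\d S .
\end{align}
\end{subequations}
The toughness is $a=a(x,w)$, and
\[
g(w):=\phi(w)-a(w)
\]
is the excess of the driving energy over it; the dependence on $x$ is not displayed. Writing $\cE_q$ for the derivative in $q$ and $\partial I_K$ for the normal cone, the system is formally
\begin{subequations}\label{system}
\begin{align}
&\chi D\dot q+\partial\cR(\dot q)+\cE_q(t,q,\zeta)+\partial I_K(q)\ni0,\label{sys-q}\\
&\zeta\ge0,\qquad\dot\zeta\le0,\qquad\zeta\,g(w)\le0,\qquad\dot\zeta\,g(w)=0\label{sys-z}
\end{align}
\end{subequations}
on $[0,T]$, with initial values $(q_0,\zeta_0)$. The rate-independent problem is the case $\chi=0$. The viscosity $D={\rm diag}(D_u,D_\pi):Q\to Q^*$ is symmetric, bounded and coercive, and $|q|_D^2:=\langle Dq,q\rangle$. Kelvin--Voigt bodies have $\langle D_uu,u\rangle=\int\mathbb De(u){:}e(u)\,\d x$. Note that for $\chi>0$ the slip, if present, is viscous too, while the damage never is.

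Throughout, we assume that
\begin{subequations}\label{ass}
\begin{align}
&\mathbb C\text{ is bounded, measurable, symmetric, uniformly positive definite},\\
&\kappa_{\rm N},\kappa_{\rm T}\ge0,\quad\kappa_{\rm H},\kappa_{\rm G},\sigma_{\rm yield}>0,\quad f\in W^{1,1}(0,T;Q^*),\\
&a>0\text{ is bounded, measurable in $x$ and continuous in $w$},\\
&q_0\in K,\qquad0\le\zeta_0\le1,\qquad\zeta_0\,g(Wq_0)\le0 .
\end{align}
\end{subequations}
Constant $a$ gives the model of \cite{RPM15}. The engineering model has $P=\{0\}$ and, for instance, $a=a_{\rm I}(1+\tan^2(c\psi))$, where $\psi$ is the mixity angle of $w$ and $0\le c<1$. Its discontinuity at $w=0$ is harmless: changing $a$ on $\{\phi<a_{\rm I}/2\}$ while keeping $a\ge a_{\rm I}$ does not affect \eqref{sys-z}.

Of the spatial setting, we use only the following facts. The space $(Q,\|\cdot\|)$ is a separable Hilbert space, $K$ is closed and convex, $\cR$ is a weakly sequentially continuous seminorm, and $W$ is bounded into $L^4(\Gamma)$ and compact into $L^2(\Gamma)$. Moreover, $K$ constrains only $u$, and $\cR$ involves only $\pi$. The results therefore apply to systems of springs as well. Constants $C,c>0$ depend only on bounds for $T$, $|\Gamma|$, $\phi$, $W$, $\cR$, $D^{\pm1}$, $f$ and the initial data, and also on the solution when one is given.

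\section{Parametrised solutions}\label{s:sol}

We write $\|\cdot\|_p$ for the norm of $L^p(\Gamma)$, and $X:=L^1(\Gamma;C[0,S])$, where $[0,S]$ is the parameter interval at hand. For $G\in X$, let $\omega_G(\delta)(x)$ be the modulus of continuity of $G(\cdot,x)$. Then $\|\omega_G(\delta)\|_1\to0$ as $\delta\to0$. The following is Kolmogorov's continuity theorem, with $\Gamma$ in the role of the probability space.

\begin{lemma}[Continuity of pointwise histories]\label{l:kol}
If $y:[0,S]\to L^4(\Gamma;\R^d)$ satisfies $\|y(s)-y(r)\|_4\le L|s-r|^{1/2}$, then $y$ has a version in $L^4(\Gamma;C([0,S];\R^d))$. If $y_n$ satisfy the same bound and $y_n(s)\to y(s)$ in $L^2$ for each $s$, then $\|\max_s|y_n-y|\|_2\to0$, and $\phi(y_n)\to\phi(y)$ and $g(y_n)\to g(y)$ in $X$.
\end{lemma}

\begin{proof}
Let $y^{(m)}$ be the piecewise affine interpolant on $2^m$ equal intervals. At each $x$, the number $\max_s|y^{(m)}-y^{(m-1)}|$ is at most the largest of the $2^m$ increments of $y$ over these intervals. Hence
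\[
\int_\Gamma\max_s|y^{(m)}-y^{(m-1)}|^4\,\d S\le2^mL^4(2^{-m}S)^2 .
\]
So $y^{(m)}$ converges to a version of $y$, with an error of order $L2^{-m/4}$. For fixed $m$ we have $\|\max_s|y_n^{(m)}-y^{(m)}|\|_2\to0$, which gives the second claim. The last follows because $\phi$ is quadratic and $a$ is bounded and continuous in $w$.
\end{proof}

Affine interpolation preserves a $\frac12$-H\"older bound up to a constant. Therefore, if finite sequences $(y_n^k)_k$ satisfy $\|y_n^k-y_n^j\|_4^2\le C|c_n^k-c_n^j|$ with $c_n^k\in[0,2]$ nondecreasing in $k$, then
\begin{equation}\label{maximal}
\max_k\|y_n^k\|_2\to0\quad\Longrightarrow\quad\big\|\max_k|y_n^k|\big\|_2\to0 .
\end{equation}

Let $G\in X$ and let $\zeta:[0,S]\to L^\infty(\Gamma;[0,1])$ be nonincreasing. Consider the sums $\sum_j\int_\Gamma G(s_j^*)(\zeta(s_{j-1})-\zeta(s_j))\,\d S$ over tagged partitions of $[r,s]$ of mesh at most $\delta$. Refining the partition changes such a sum by at most $\|\omega_G(\delta)\|_1$. The sums thus converge, with this error, to a limit denoted by $\int_r^sG\,|\d\zeta|$, which is bounded by $\|G\|_X$. The same error bound shows that
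\begin{equation}\label{stieltjes}
G_n\to G\text{ in }X,\quad\zeta_n\weaks\zeta\text{ at each point of }[0,S]\quad\Longrightarrow\quad\int_r^sG_n|\d\zeta_n|\to\int_r^sG\,|\d\zeta| .
\end{equation}

A \emph{path} is a map $(\ts,q,\zeta):[0,1]\to[0,T]\times K\times L^\infty(\Gamma;[0,1])$ which starts at $(0,q_0,\zeta_0)$, has $\ts$ nondecreasing with $\ts(1)=T$, has $\zeta$ nonincreasing, and satisfies
\[
|\ts(s)-\ts(r)|+\|q(s)-q(r)\|^2+\cR(q(s)-q(r))+\|\zeta(s)-\zeta(r)\|_1\le C|s-r| .
\]
By Lemma~\ref{l:kol}, $\phi(w)$, $a(w)$ and $g(w)$ belong to $X$. We write $\cE(s)$ and $\cE_q(s)$ for the values along the path, and $\Diss(s)$ for the variation of $q$ on $[0,s]$ with respect to $\cR$. The closed set of \emph{equilibrium points} is
\[
Z:=\big\{s;\ q(s)\text{ minimises }\cE(\ts(s),\cdot,\zeta(s))+\cR(\cdot-q(s))\text{ on }K\big\}.
\]
The components of the complement in $[0,1]$ of a closed set are called its \emph{gaps}.

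\begin{definition}[$\lambda$-solutions]\label{d:sol}
Let $0\le\lambda\le\infty$. A path is a \emph{$\lambda$-solution} if the following holds for some closed set $N\subset[0,1]$ containing $0$ and $1$, with $N=[0,1]$ if $\lambda=\infty$.

(i) \emph{Failure criterion.}
\begin{equation}\label{criterion}
\zeta(s)\,g(w(s))\le0\ \text{ a.e.\ on $\Gamma$ for all }s\in N,\qquad\int_0^1g(w)^-\,|\d\zeta|=0 .
\end{equation}

(ii) \emph{Jump law for $\lambda<\infty$.} All accumulation points of $N$ lie in $Z$. On each gap $(\alpha,\beta)$ of $N$, the time $\ts$ is constant and
\[
q(\beta)\ \text{ minimises }\ \cE(\ts,\cdot,\zeta(\alpha))+\cR(\cdot-q(\alpha))+\tfrac\lambda2|\cdot-q(\alpha)|_D^2\ \text{ on }K .
\]
The path crosses the gap by moving first $q$ and then $\zeta$, each monotonically along a straight segment.

(ii$'$) \emph{Jump law for $\lambda=\infty$.} Outside $Z$, the time $\ts$ is locally constant, $q$ is locally Lipschitz, and for a locally bounded measurable $\rho\ge0$,
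\begin{equation}\label{fast}
Dq'+\rho\,\big(\partial\cR(q')+\cE_q(s)+\partial I_K(q)\big)\ni0\quad\text{a.e.}
\end{equation}

(iii) \emph{Energy balance.} For all $s\in N$,
\begin{equation}\label{balance}
\cE(s)+\Diss(s)+\int_0^sa(w)\,|\d\zeta|+\cD(s)=\cE(0)-\int_0^s\langle(f\circ\ts)',q\rangle\,\d r .
\end{equation}
For $\lambda=\infty$, $\cD(s):=\int_{[0,s]\setminus Z}|q'|_D^2/\rho\,\d r$, with $0/0=0$. For $\lambda<\infty$, $\cD(s)$ is the sum, over the gaps $(\alpha,\beta)\subset[0,s]$, of
\[
\cE(\alpha)-\cE(\beta)-\cR(q(\beta)-q(\alpha))-\int_\Gamma a(w(\beta))(\zeta(\alpha)-\zeta(\beta))\,\d S .
\]
\end{definition}

Thus a rupture is a chain of steps of the scheme at frozen load if $\lambda<\infty$. If $\lambda=\infty$, it is a chain of orbits of \eqref{system} at frozen load, with $\chi=1$ and with the fast time $\int\rho\,\d s$. We collect the consequences of the definition that are used below.

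The second condition in \eqref{criterion} says that no bond breaks below its threshold. Indeed, it implies that for $r<s$
\begin{equation}\label{noearly}
\zeta(r)=\zeta(s)\quad\text{a.e.\ on }\big\{x;\ \max\nolimits_{[r,s]}g(w(\cdot,x))<0\big\}.
\end{equation}
On $N$, no bond breaks above its threshold either. To see this, note that any closed set $F\subset[0,1]$ has a \emph{$\delta$-cover}, by which we mean a finite cover by nonoverlapping intervals $[r,s]=[r,r+\delta]\cap[0,1]$ with $r\in F$. The function $H(s):=\int_0^sg(w)^+|\d\zeta|$ is continuous and nondecreasing. For $r\in N$, \eqref{criterion} gives $H(s)-H(r)\le\int_\Gamma\omega_{g(w)}(\delta)(\zeta(r)-\zeta(s))\,\d S$. Summing over a $\delta$-cover of $N$ and letting $\delta\to0$, we obtain
\begin{equation}\label{nolate}
\d H(N)=0 .
\end{equation}
Thus $\dot\zeta g(w)=0$ holds on $N$ in the sense of measures. This is the maximum-dissipation principle for the damage.

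Let $J$ be the countable set of \emph{jump times}, namely those $t$ for which $\ts^{-1}(t)$ is a nondegenerate interval, called a \emph{plateau}. If $\ts(s)\notin J$, the jump laws give $s\in N\cap Z$. The ends of a plateau therefore lie in $N$, and also in $Z$ unless they are $0$ or $1$. The loss $\cD$ grows only on plateaus, so \emph{energy is conserved between jumps}. Moreover,
\begin{equation}\label{descent}
\cE(s)+\Diss(s)+\int_0^sa(w)|\d\zeta|\quad\text{is nonincreasing on each plateau.}
\end{equation}
Inside a gap this follows from the convexity in $q$, and from $g(w(\beta))\ge0$ where $\zeta$ changes. In particular $\cD$ is nondecreasing, and the rest follows from \eqref{balance}.

\begin{remark}[Relation to local solutions]
For constant $a$, the map $t\mapsto(q,\zeta)(\min\ts^{-1}(t))$ is a local solution in the sense of \cite[Def.\,1]{RPM15}, by the facts just listed. Since paths are continuous, \eqref{descent} says in addition that a jump never crosses an energy barrier, which is what causes the premature ruptures of globally minimising solutions.
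\end{remark}

\section{Semi-implicit discretisation, its stability and its limits}\label{s:disc}

We consider a sequence of discretisations, often omitting the index $n$. The time steps $\tau_n$, with $T/\tau_n\in\mathbb N$, and the relaxation times $\chi_n\ge0$ satisfy
\begin{equation}\label{regime}
\tau_n\to0,\qquad\chi_n\to0,\qquad\lambda_n:=\chi_n/\tau_n\to\lambda\in[0,\infty].
\end{equation}
In space we use closed convex sets $K_n\subset K$ such that each element of $K$ is a strong limit of elements of $K_n$. The operator $\Pi_n$ is the identity or the averaging over the cells of a partition of $\Gamma$, with $\Pi_nv\to v$ for each $v\in L^1(\Gamma)$. This covers P1/P0 finite elements with that density property, as well as the spatially continuous case $K_n=K$, $\Pi_n={\rm id}$. We also allow \emph{tolerances} $\eta_n\ge0$ with $\|\eta_n\|_1\to0$. Starting from $q_n^0\in K_n$ and $0\le\zeta_n^0\le1$, with $q_n^0\to q_0$ and $\zeta_n^0\weaks\zeta_0$, the scheme is
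\begin{subequations}\label{scheme}
\begin{align}
&q^k\text{ minimises }\ \cE(k\tau,\cdot,\zeta^{k-1})+\cR(\cdot-q^{k-1})+\tfrac{\lambda_n}2|\cdot-q^{k-1}|_D^2\ \text{ on }K_n,\label{step-q}\\
&0\le\zeta^k\le\zeta^{k-1},\qquad\zeta^k(g^k-\eta_n)\le0,\qquad(\zeta^{k-1}-\zeta^k)(g^k+\eta_n)\ge0,\label{step-z}
\end{align}
\end{subequations}
where $g^k:=\Pi_ng(Wq^k)$. It is always solvable. For $\eta_n=0$, \eqref{step-z} says that $\zeta^k$ minimises $\int_\Gamma\zeta g^k\,\d S$ under $0\le\zeta\le\zeta^{k-1}$. If also $\chi_n=0$ and $a$ is constant, this is the scheme of \cite{RPM15}. Its viscous variants appear in \cite{KPR,RPM13}.

Put $v^k=q^k-q^{k-1}$ and $\Delta^k=\cE(k\tau,q^{k-1},\zeta^{k-1})-\cE(k\tau,q^k,\zeta^k)$. We replace the time by nodes $s^k$ with $s^0=0$ and $s^{T/\tau}=1$, given with a normalising factor $S_n$ by
\[
S_n(s^k-s^{k-1})=\tau+\int_{(k-1)\tau}^{k\tau}\|\dot f\|_{Q^*}\d t+\|\zeta^{k-1}-\zeta^k\|_1+\Delta^k .
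\]

\begin{proposition}[Stability and H\"older estimate]\label{p:stab}
Let $1\ge\zeta^0\ge\zeta^1\ge\dots\ge0$ be arbitrary and let $q^k$ be given by \eqref{step-q}. Then $\Delta^k\ge\cR(v^k)$, $T\le S_n\le C$, and
\begin{equation}\label{est}
\|q^k\|+\lambda_n\|v^k\|\le C,\qquad\|q^k-q^j\|^2\le C(s^k-s^j)\quad\text{for }j<k .
\end{equation}
\end{proposition}

\begin{proof}
Let $\cE_q^k=\cE_q(k\tau,q^k,\zeta^{k-1})$. The optimality condition for \eqref{step-q}, combined with the triangle inequality for $\cR$ or tested by $q^{k-1}$, gives respectively
\begin{align}
&\langle\lambda_nDv^k+\cE_q^k,\widetilde q-q^k\rangle+\cR(\widetilde q-q^k)\ge0\quad\text{for all }\widetilde q\in K_n,\label{VI}\\
&\lambda_n|v^k|_D^2+\cR(v^k)\le-\langle\cE_q^k,v^k\rangle.\label{test}
\end{align}
By \eqref{test}, convexity and $\phi\ge0$, we have $\Delta^k\ge\cR(v^k)\ge0$. Further,
\begin{equation}\label{telescope}
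\cE(k\tau,q^k,\zeta^k)+\sum_{i=j+1}^k\Delta^i=\cE(j\tau,q^j,\zeta^j)-\sum_{i=j+1}^k\langle f(i\tau)-f(i\tau-\tau),q^{i-1}\rangle .
\end{equation}
For $j=0$ this yields $\max_k\|q^k\|^2\le C(1+\max_k\|q^k\|)$. So $q^k$ and $S_n$ are bounded, and \eqref{test} bounds $\lambda_nv^k$.

Given $j<k$, choose $m$ maximising $|q^m-q^j|_D$ over $j<m\le k$. Then $\langle Dv^m,q^m-q^j\rangle\ge0$, so the viscous term can be dropped from \eqref{VI} at step $m$ with $\widetilde q=q^j$. Uniform convexity gives
\begin{align*}
\tfrac12\|q^m-q^j\|^2&\le\cE(m\tau,q^j,\zeta^{m-1})-\cE(m\tau,q^m,\zeta^{m-1})+\cR(q^j-q^m)\\
&\le\cE(m\tau,q^j,\zeta^j)-\cE(m\tau,q^m,\zeta^m)+\sum_{i=j+1}^m\Delta^i\le C(s^k-s^j).
\end{align*}
Here we used $\zeta^j\ge\zeta^{m-1}\ge\zeta^m$ and then \eqref{telescope}. Finally, $|q^k-q^j|_D\le|q^m-q^j|_D$.
\end{proof}

The interpolant $(\ts_n,q_n,\zeta_n)$ takes the value $(k\tau,q^k,\zeta^k)$ at $s^k$. On the three thirds of $[s^{k-1},s^k]$ it changes affinely first $\ts_n$, then $q_n$, and then $\zeta_n$. We put $w_n=Wq_n$.

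\begin{proposition}[Convergence towards $\lambda$-solutions]\label{p:conv}
Let \eqref{ass} and \eqref{regime} hold. For any solutions of \eqref{scheme}, there are a subsequence and a $\lambda$-solution such that
\[
\ts_n\to\ts\text{ uniformly},\qquad q_n\to q\text{ in }C([0,1];Q),\qquad\zeta_n(s)\weaks\zeta(s)\text{ for all }s .
\]
In particular, $\lambda$-solutions exist for every $\lambda\in[0,\infty]$, and $q^k\to q(s)$, $\zeta^k\weaks\zeta(s)$ whenever $k\tau\to\ts(s)\notin J$. If $\lambda=\infty$, then also $\sum_{s^k\le s}\lambda_n|v^k|_D^2\to\cD(s)$ for all $s$.
\end{proposition}

\begin{proof}
\emph{Step 1: weak limits and the failure criterion.} By Proposition~\ref{p:stab} and the Arzel\`a--Ascoli theorem, a subsequence converges to a path in the following sense: $\ts_n(r_n)\to\ts(s)$, $q_n(r_n)\weak q(s)$ and $\zeta_n(r_n)\weaks\zeta(s)$ whenever $r_n\to s$. We may assume that the sets of nodes converge in the Hausdorff metric to a closed set $N$. Each gap of $N$ is then the limit of single steps $(s^{k-1},s^k)$, and the path is interpolated on it in the same three legs.

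By Lemma~\ref{l:kol}, $\phi(w_n)\to\phi(w)$ and $g(w_n)\to g(w)$ in $X$. The operators $\Pi_n$ are contractions on $X$ and converge to the identity on the dense set of finite sums of products $v(x)h(s)$. Hence $\Pi_ng(w_n)\pm\eta_n\to g(w)$ in $X$. By \eqref{step-z}, $\zeta_n(\Pi_ng(w_n)-\eta_n)\le0$ at the nonzero nodes, and $\int_0^1(\Pi_ng(w_n)+\eta_n)^-|\d\zeta_n|=0$. With \eqref{stieltjes} and (\ref{ass}d) we obtain \eqref{criterion}. If $\lambda=\infty$, then $\|v^k\|\le C/\lambda_n\to0$, so $q$ is constant on the gaps. As $\zeta$ is nonincreasing, \eqref{criterion} then holds for all $s\in[0,1]$.

\emph{Step 2: strong convergence.} Let $M_n=\max_k|q^k-q(s^k)|_D$, attained at $k=k_n$. Pass to a subsequence with $M_n\to M$ and $s^k\to s_*$. We claim that $M=0$. Choose $\widetilde q_n\in K_n$ with $\widetilde q_n\to q(s_*)$. Then $z_n:=q^k-\widetilde q_n\weak0$ and $|z_n|_D\to M$.

Fix $\eps>0$ and put $m=\lfloor\eps\lambda_n\rfloor+1$ and $j=k-m$. By \eqref{est}, $\|q^i-q^k\|\le C\eps$ for $j<i\le k$, $i\ge0$. If $j<0$ for infinitely many $n$, then $q^k$ and its weak limit are eventually within $C\eps$ of $q_0$, so $M\le C\eps$. Otherwise, test \eqref{VI} at the steps $j<i\le k$ by $\widetilde q_n$. Replacing $q^i-\widetilde q_n$ by $z_n$ costs at most $C\eps$, so
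\[
\langle\lambda_nDv^i+\cE_q^i,z_n\rangle\le\cR(z_n)+C\eps .
\]
We have $\cR(z_n)\to0$ and $\|Wz_n\|_2\to0$, and $f([0,T])$ is compact. Hence $\langle\cE_q^i,z_n\rangle\ge\|z_n\|^2-C\eps-o(1)$, uniformly in $i$. Averaging over $i$ gives
\[
\frac{\lambda_n}m\langle D(q^k-q^j),z_n\rangle+\|z_n\|^2\le C\eps+o(1).
\]
Since $q([0,1])$ is compact and $z_n\weak0$,
\[
\langle D(q^k-q^j),z_n\rangle=|z_n|_D^2-\langle D(q^j-q(s^j)),z_n\rangle+o(1)\ge|z_n|_D^2-M_n|z_n|_D+o(1),
\]
and the right-hand side tends to $0$. As $\lambda_n/m\le1/\eps$, we get $M^2\le C\eps$. Thus $M=0$. Each $q_n(s)$ is a convex combination of two nodal values, so it converges strongly. By equicontinuity the convergence is uniform.

\emph{Step 3: no loss at equilibrium points.} Define
\[
\cV(s):=\cE(0)-\cE(s)-\int_0^s\langle(f\circ\ts)',q\rangle\,\d r-\Diss(s)-\int_0^s\phi(w)|\d\zeta|,
\]
and define $\cV_n$ likewise for the interpolants. In view of \eqref{criterion}, the balance \eqref{balance} means that $\cV+H=\cD$ on $N$.

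The function $\cV_n$ changes only on middle thirds. There it follows the decrease of $\psi(\vartheta)=\cE(k\tau,q^{k-1}+\vartheta v^k,\zeta^{k-1})+\vartheta\cR(v^k)$, $0\le\vartheta\le1$. This is a convex quadratic function with $\psi'(1)\le-\lambda_n|v^k|_D^2$ by \eqref{test}. Hence
\begin{equation}\label{psi}
\lambda_n|v^k|_D^2\le-\psi'\le2\Delta^k,\qquad\psi(0)-\psi(1)\ge\tfrac12\|v^k\|^2 .
\end{equation}
Let $\cW_n$ start at $0$, grow affinely by $\lambda_n|v^k|_D^2$ on each middle third, and be constant elsewhere. Then $0\le\cW_n'\le\cV_n'\le C$, and we may assume that $\cW_n\to\cW$ uniformly. By Steps 1 and 2, $\cV_n+\Diss_n\to\cV+\Diss$ pointwise. The variation on any interval is lower semicontinuous. Therefore $\cV$ is Lipschitz and, for $r<s$,
\begin{equation}\label{limsup}
0\le\cW(s)-\cW(r)\le\limsup_n\big(\cV_n(s)-\cV_n(r)\big)\le\cV(s)-\cV(r).
\end{equation}
Now let $r\in Z$ and $r\le s\le r+\delta$. Comparing $q(r)$ with $q(s)$ gives
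\[
\cE(r)\le\cE(s)+\langle f(\ts(s))-f(\ts(r)),q(s)\rangle+\cR(q(s)-q(r))+\int_\Gamma(\zeta(r)-\zeta(s))\phi(w(s))\,\d S,
\]
and consequently
\[
\cV(s)-\cV(r)\le C\sqrt\delta\int_{\ts(r)}^{\ts(s)}\|\dot f\|_{Q^*}\d t+\int_\Gamma\omega_{\phi(w)}(\delta)(\zeta(r)-\zeta(s))\,\d S .
\]
Summing over a $\delta$-cover of $Z$, we get $\int_Z\cV'\le C\sqrt\delta+\|\omega_{\phi(w)}(\delta)\|_1$. Hence
\begin{equation}\label{noloss}
\cV'=0\quad\text{a.e.\ on }Z .
\end{equation}

\emph{Step 4: the case $\lambda<\infty$.} For any $\lambda$, let $\cG(s)$ be the least norm $|v|_D$ of a $v\in Q$ such that
\[
\langle Dv+\cE_q(s),\widetilde q-q(s)\rangle+\cR(\widetilde q-q(s))\ge0\quad\text{for all }\widetilde q\in K .
\]
Equivalently, $-\cE_q(s)=Dv+\xi+\nu$ with $\xi\in\partial\cR(0)$ and $\nu\in\partial I_K(q(s))$. The function $\cG$ is lower semicontinuous, and $Z=\{\cG=0\}$. Suppose that $r_n\to s$, that $r_n$ lies in the first two thirds of a step $k=k_n$, and that $v^k\to0$. Then $q^k\to q(s)$ and $\zeta^{k-1}\weaks\zeta(s)$, and passing to the limit in \eqref{VI} yields
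\begin{equation}\label{slope}
\cG(s)\le\liminf_n\lambda_n|v^k|_D .
\end{equation}

Let $\lambda<\infty$. An accumulation point of $N$ is, along a subsequence, a limit of steps of vanishing length. It thus lies in $Z$, by \eqref{est} and \eqref{slope}. On a gap we pass to the limit in \eqref{step-q} by Step 2. This proves (ii). Since $N\setminus Z$ is countable, \eqref{noloss} and \eqref{nolate} show that $\cV+H$ grows only on the gaps, which is (iii).

\emph{Step 5: the case $\lambda=\infty$.} We now take $N=[0,1]$, so that $H=0$ by \eqref{nolate}. Let $[r,s]\cap Z=\emptyset$ and $0<\gamma<\min_{[r,s]}\cG$. By \eqref{slope}, for large $n$ we have $\lambda_n|v^k|_D\ge\gamma$ for all steps whose first two thirds meet $[r,s]$. For these steps,
\[
\gamma|v^k|_D\le\lambda_n|v^k|_D^2,\qquad\gamma^2\tau\le\chi_n\lambda_n|v^k|_D^2 .
\]
Summing and passing to the limit gives $\gamma|q(s)-q(r)|_D\le\cW(s)-\cW(r)$ and $\ts(s)=\ts(r)$. So, outside $Z$, the function $q$ is locally Lipschitz and $\cG|q'|_D\le\cW'\le\cV'$ a.e.

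For a partition $(r_j)$ of $[r,s]$, the increment $\cE(r_j)-\cE(r_{j-1})$ equals
\[
\langle\cE_q(r_{j-1}),q(r_j)-q(r_{j-1})\rangle-\langle f(\ts(r_j))-f(\ts(r_{j-1})),q(r_j)\rangle-\int_\Gamma\phi(w(r_j))(\zeta(r_{j-1})-\zeta(r_j))\,\d S
\]
up to $O(|r_j-r_{j-1}|^2)$. Refining the partition gives the chain rule $\cV'=-\langle\cE_q,q'\rangle-\cR(q')$ a.e.\ on $[r,s]$. Take $v,\xi,\nu$ realising $\cG$ at an interior point of differentiability. Since $q$ stays in $K$ on both sides of this point, $\langle\nu,q'\rangle=0$. Therefore
\[
|v|_D|q'|_D\le\cW'\le\cV'=\langle Dv,q'\rangle-\big(\cR(q')-\langle\xi,q'\rangle\big)\le|v|_D|q'|_D .
\]
Equality holds throughout. Hence $\xi\in\partial\cR(q')$ and $q'=\rho v$ with $\rho=|q'|_D/\cG$, which is \eqref{fast}. Also $\cW'=\cV'=|q'|_D^2/\rho$. Together with \eqref{noloss}, this gives $\cW=\cV=\cD$ and completes the proof.
\end{proof}

\begin{remark}[Approximate maximum-dissipation principle]\label{r:amdp}
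Let $\chi_n=\eta_n=0$ and let $a$ be constant, with the discretisations of \cite{RPM15}. The two residuals monitored in \cite[Remark 3]{RPM15} tend to zero on every closed time interval free of jumps. Indeed, the corresponding parameter interval lies in $N\cap Z$, so the lengths of its steps tend to zero. The damage residual $-\sum_k\int_\Gamma g(Wq^{k-1})(\zeta^{k-1}-\zeta^k)\,\d S$ is then a Riemann sum tending to $-\int g(w)|\d\zeta|=0$. The slip residual is $\sum_k\langle\cE_\pi^{k-1}-\cE_\pi^k,\pi^k-\pi^{k-1}\rangle$. It is bounded by $C\sum_k\big(\|v^k\|^2+\|\zeta^{k-2}-\zeta^{k-1}\|_1^{1/2}\|v^k\|\big)$, and $\sum_k\|v^k\|^2\to0$ by \eqref{psi}--\eqref{noloss}.
\end{remark}

\section{Vanishing viscosity and reverse approximation}\label{s:visc}

From now on the scheme is used with $K_n=K$, $\Pi_n={\rm id}$ and the exact initial data. For $\chi>0$, a \emph{viscous solution} is a pair $(q,\zeta)$ starting at $(q_0,\zeta_0)$, in which $q\in H^1(0,T;Q)$ solves \eqref{sys-q} a.e., $\zeta\ge0$ is nonincreasing, and \eqref{criterion} holds with $[0,T]$ in place of both $N$ and $[0,1]$.

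\begin{lemma}[Prescribed damage]\label{l:euler}
Fix $\chi>0$ and a nonincreasing $\zeta:[0,T]\to L^\infty(\Gamma;[0,1])$. Then \eqref{sys-q} has a unique solution $q\in H^1(0,T;Q)$ with $q(0)=q_0$, and $\|q\|+\chi\|\dot q\|\le C$. Let $q^k$ solve \eqref{step-q} with $\lambda_n=\chi/\tau$, for nonincreasing $\zeta^k\in[0,1]$ such that $\underline\zeta_\tau(t):=\zeta^{\lceil t/\tau\rceil-1}\weaks\zeta(t)$ for a.a.\ $t$. Then, as $\tau\to0$, the piecewise affine interpolants in time satisfy $q_\tau\to q$ in $H^1(0,T;Q)$ and $g(Wq_\tau)\to g(Wq)$ in $X$.
\end{lemma}

\begin{proof}
The slip obeys $\dot\pi=(\chi D_\pi+\partial\cR)^{-1}(-\cE_\pi)$, and this inverse is Lipschitz. So, in the Hilbert space $(Q,|\cdot|_D)$, \eqref{sys-q} has the form $\dot q+\partial I_K(q)+B(t,q)\ni0$, with $B$ uniformly Lipschitz in $q$, and bounded and measurable in $t$. Such an inclusion has a unique $H^1$ solution \cite[Chap.\,III]{Bre}.

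The piecewise constant interpolant $\bar q_\tau$ solves the same inclusion with the rate $\dot q_\tau$, the time $\tau\lceil t/\tau\rceil$ and the damage $\underline\zeta_\tau$. By \eqref{est}, $\|\dot q_\tau\|\le C/\chi$ and $\|\bar q_\tau-q_\tau\|\le C\tau/\chi$. The error
\[
\epsilon_\tau(t):=\|\cE_q(\tau\lceil t/\tau\rceil,q,\underline\zeta_\tau)-\cE_q(t,q,\zeta)\|_{Q^*}
\]
is bounded, and it tends to $0$ a.e.\ because $W^*$ is compact on $L^2$. We test the difference of the inclusions for $u$ by $\bar u_\tau-u$, and use the Lipschitz formula for $\dot\pi$. This gives
\[
\frac{\d}{\d t}|q_\tau-q|_D^2\le C_\chi\big(|q_\tau-q|_D^2+\epsilon_\tau^2+\tau+\tau\|\dot q\|\big).
\]
So $q_\tau\to q$ uniformly, $\dot q_\tau\weak\dot q$, and the discrete forces $\cE_q^k$ converge in $L^2(0,T;Q^*)$. By \eqref{test} and by \eqref{sys-q} tested with $\dot q$,
\[
\limsup_{\tau\to0}\int_0^T\chi|\dot q_\tau|_D^2+\cR(\dot q_\tau)\,\d t\le-\int_0^T\langle\cE_q,\dot q\rangle\,\d t=\int_0^T\chi|\dot q|_D^2+\cR(\dot q)\,\d t .
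\]
Hence $\dot q_\tau\to\dot q$ strongly. Lemma~\ref{l:kol} gives the convergence in $X$. The bounds on $q$ follow from \eqref{est} with the choice $\zeta^k=\zeta(k\tau)$.
\end{proof}

\begin{proposition}[Vanishing-viscosity limit]\label{p:visc}
Viscous solutions exist for each $\chi>0$. For any viscous solutions $(q_\chi,\zeta_\chi)$ with $\chi\to0$, there are a subsequence and an $\infty$-solution such that $q_\chi(\ts(s))\to q(s)$ and $\zeta_\chi(\ts(s))\weaks\zeta(s)$ whenever $\ts(s)\notin J$ or $s=1$. Moreover, as measures on $[0,T]$,
\[
\chi|\dot q_\chi|_D^2\,\d t\ \weaks\ \sum_{t\in J}\Big(\int_{\ts^{-1}(t)\setminus Z}\frac{|q'|_D^2}\rho\,\d s\Big)\,\delta_t .
\]
\end{proposition}

\begin{proof}
Run \eqref{scheme} with $\chi$ fixed and zero tolerance. By Helly's principle, along a subsequence, $\zeta^{\lceil t/\tau\rceil}\weaks\zeta(t)$ for all $t$. By monotonicity, $\underline\zeta_\tau(t)\weaks\zeta(t)$ outside a countable set. Lemma~\ref{l:euler} applies, and \eqref{step-z} passes to \eqref{criterion} by \eqref{stieltjes} and the error bound for Riemann sums. This gives existence.

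Given any viscous solution, put $\zeta^k=\zeta_\chi(k\tau)$ and define $q^k$ by \eqref{step-q}. By \eqref{criterion} and \eqref{noearly}, condition \eqref{step-z} holds with the tolerance
\[
\eta=\omega_{g(Wq_\chi)}(\tau)+\max_t|g(Wq_\tau)-g(Wq_\chi)| .
\]
By Lemma~\ref{l:euler}, we can choose $\tau\le\chi^2$ so small that $\|\eta\|_1+\|q_\tau-q_\chi\|_{H^1(0,T;Q)}\le\chi$. All claims now follow from Proposition~\ref{p:conv} with $\lambda=\infty$, since $\zeta_\chi(t)$ lies between two consecutive values $\zeta^k$.
\end{proof}

\begin{remark}[Defect measures]
Proposition~\ref{p:visc} shows that the Kelvin--Voigt defect measure has no diffuse part in time, and identifies its atoms. For $a=a(x)$ and no slip, viscous solutions are defined in \cite[Def.\,1]{RPM13} by semistability and an energy equality. This is equivalent to our definition, because by the chain rule of Step 5 that equality means $\int g(w)|\d\zeta|=0$, while semistability gives \eqref{nolate}. The proofs are unchanged if the loads depend on $\chi$ and converge in $W^{1,1}(0,T;Q^*)$. This covers the viscous stress caused by Dirichlet data of class $W^{2,1}$ in time.
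\end{remark}

Without slip, Definition~\ref{d:sol} contains all the information that survives vanishing errors in the toughness. An analogous statement for energetic solutions is due to Mielke and Rindler \cite{MRi}.

\begin{proposition}[Reverse approximation]\label{p:rev}
Let $P=\{0\}$ and let $(\ts,q,\zeta)$ be a $\lambda$-solution. There are solutions of \eqref{scheme}, with \eqref{regime} and $\|\eta_n\|_1\to0$, and points $0=r^0\le r^1\le\dots\le r^{T/\tau}=1$ of $N$ such that
\begin{equation}\label{shadow}
\zeta^k=\zeta(r^k),\qquad\max_k\big(|k\tau-\ts(r^k)|+\|q^k-q(r^k)\|\big)\to0 .
\end{equation}
If $\lambda<\infty$, one can take $\lambda_n=\lambda$.
\end{proposition}

\begin{proof}
We shall choose the points $r^k$, set $\zeta^k=\zeta(r^k)$, and define $q^k$ by \eqref{step-q}. It suffices to obtain \eqref{shadow}, and \eqref{step-z} with $g(w(r^k))$ in place of $g^k$. Indeed, by Proposition~\ref{p:stab} we may apply \eqref{maximal} to $Wq^k-w(r^k)$ with $c^k=s^k+r^k$. Then $\max_k|g^k-g(w(r^k))|\to0$ in $L^1$, and this function can be added to the tolerance.

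\emph{The case $\lambda<\infty$.} Let $\Phi(t,q,\zeta)$ minimise $\cE(t,\cdot,\zeta)+\frac\lambda2|\cdot-q|_D^2$ on $K$. Adding two optimality conditions gives
\begin{equation}\label{contr}
|\Phi(t,q,\zeta)-\Phi(\widetilde t,\widetilde q,\zeta)|_D\le\frac\lambda{\lambda+c}|q-\widetilde q|_D+C\|f(t)-f(\widetilde t)\|_{Q^*}.
\end{equation}
For $r\in N$, $r<1$, let $r_+$ be the right end of the gap starting at $r$, or $r_+=r$ if there is none. By (ii), $q(r_+)=\Phi(\ts(r),q(r),\zeta(r))$.

Fix $\delta>0$. Iterating $r\mapsto\max(N\cap[0,r_++\delta])$ leads from $0$ to $1$ in finitely many moves, since $r_+$ advances by at least $\delta$ until $1$ is reached. Between consecutive points with different values of $\ts$, insert a point $r$ with an intermediate value $\ts(r)\notin J$; then $r_+=r$. For $\tau$ small, repeat the inserted points in proportion to the increments of $\ts$, up to rounding, so that there are $T/\tau$ moves in all. The resulting sequence satisfies
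\[
r_+^{k-1}\le r^k\le r_+^{k-1}+\delta,\qquad|k\tau-\ts(r^k)|\le C\delta .
\]
By \eqref{contr}, $|q^k-q(r^k)|_D\le\frac\lambda{\lambda+c}|q^{k-1}-q(r^{k-1})|_D+o(1)$ as $\delta\to0$, which gives \eqref{shadow}. On a gap, $\zeta$ moves only while $w$ has its final value. Hence \eqref{criterion} and \eqref{noearly} give \eqref{step-z} for $g(w(r^k))$, with the tolerance $\omega_{g(w)}(\delta)$.

\emph{The case $\lambda=\infty$.} The minimiser $U(s)$ of $\cE(\ts(s),\cdot,\zeta(s))$ on $K$ is continuous in $s$, and $Z=\{q=U\}$. Fix $\eps>0$. Choose a finite union $I$ of compact intervals, disjoint from $Z$, such that $|q-U|_D\le\eps$ outside $I$. For large $M$ and small $\chi$, put
\[
\sigma(s)=\int_{[0,s]\cap I}\rho\,\d r+M\,|[0,s]\setminus I|,\qquad\vartheta(s)=\Big(1-\frac{\chi\sigma(1)}T\Big)\ts(s)+\chi\sigma(s).
\]
Let $\widehat s:[0,T]\to[0,1]$ be a nondecreasing right inverse of $\vartheta$, with $\widehat s(0)=0$ and $\widehat s(T)=1$. Let $q_\chi$ solve \eqref{sys-q} with the damage $\zeta\circ\widehat s$. Then $p=q_\chi\circ\vartheta$ satisfies a.e.
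\[
Dp'+\frac{\vartheta'}\chi\big(\cE_q(\vartheta,p,\zeta)+\partial I_K(p)\big)\ni0 ,
\]
where $\vartheta'/\chi=\rho$ on $I$ and $\vartheta'/\chi\ge M$ elsewhere. By monotonicity and \eqref{fast}, on an interval of $I$ the distance $|p-q|_D$ grows by at most $C\max\|f\circ\vartheta-f\circ\ts\|_{Q^*}\int_I\rho$. This tends to $0$ with $\chi$. If $(r,s)\cap I=\emptyset$ and $s-r\le\delta$, testing by $p-U(r)$ gives
\[
|p(s)-U(s)|_D\le e^{-cM(s-r)}|p(r)-U(r)|_D+\omega .
\]
Here $\omega$ is controlled by $\max\|f\circ\vartheta-f\circ\ts\|_{Q^*}$ and by the oscillations, on intervals of length $\delta$, of $U$, of $f\circ\ts$ and of $\zeta$ in $L^2$.

Choose first $\delta$ small and below the lengths of the components of $[0,1]\setminus I$, then $M$ large, then $\chi$ small. We obtain $\omega\le\eps$, and $|p-U|_D\le\eps$ at the right end of each such component. Thus $|p-q|_D\le3\eps$ on $I$, and $|p-q|_D\le6\eps$ everywhere.

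Now put $r^k=\widehat s(k\tau)$. By Lemma~\ref{l:euler}, $\max_k\|q^k-p(r^k)\|\to0$ as $\tau\to0$. By \eqref{fast}, $q$ is constant on the level sets of $\vartheta$. So $g(w)=G\circ\vartheta$ with $G\in L^1(\Gamma;C[0,T])$, and \eqref{step-z} holds for $g(w(r^k))$ with the tolerance $\omega_G(\tau)$. A diagonal sequence with $\eps\to0$, $\chi\sigma(1)\to0$, $\chi\to0$ and $\tau\le\chi^2$ completes the proof.
\end{proof}

\section{A two-dimensional example: arrest versus complete debonding}\label{s:ex}

Between jumps, all $\lambda$-solutions obey the same equations. The outcome of a jump nevertheless depends on $\lambda$, and the inviscid scheme can err on the unsafe side. In the following example a viscous transient overloads a part of the adhesive, and the scheme steps over this transient.

\begin{proposition}[Dependence on the ratio $\chi/\tau$]\label{p:ex}
For every $\Lambda\in[0,\infty)$ there is a plane specimen without slip, with $\mathbb D=\mathbb C$, a piecewise constant toughness $a=a(x)$, $q_0=0$, $\zeta_0=1$ and a traction proportional to $t$, such that
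\begin{align*}
&\int_\Gamma\zeta(1)\,\d S>0.66\,|\Gamma|\quad\text{and}\quad\cD(1)<5&&\text{for every $\lambda$-solution with }\lambda\le\Lambda,\\
&\int_\Gamma\zeta(1)\,\d S<0.01\,|\Gamma|\quad\text{and}\quad\cD(1)>73&&\text{for every $\infty$-solution.}
\end{align*}
\end{proposition}

We shall take $\kappa_{\rm T}=0$. A slip, if included, then stays zero in the scheme and in the viscous problem, so the example concerns both models.

\begin{proof}
\emph{Step 1: a system of springs.} Let $Q=\R^2$ with $\|y\|^2=|y|_D^2=y_1^2+4y_2^2$. Let $\Gamma$ consist of three unit intervals, called pads and labelled $i=-1,1,2$. On pad $i$ the opening is $W_0y=w_i:=y_1+iy_2$, constrained by $w_i\ge0$, and the toughness is $\theta_i^2/2$. With $z_i$ the mean of $\zeta$ on pad $i$, the energy is
\[
\cE=\tfrac12\|y\|^2+\tfrac12\sum_iz_iw_i^2-18\,t\,y_1 .
\]
Put $r_1=\lambda/(\lambda+3)$ and $r_2=\lambda/(\lambda+\frac32)$. For $\lambda>0$ we have $r_1>r_2^2$, so $r_2^m-r_1^m<r_2^m-r_2^{2m}\le\frac14$ for $m\ge1$. Since $r_2^m\to0$ uniformly for $\lambda\le\Lambda$, compactness gives
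\[
\mu:=\sup\{r_2^m-r_1^m;\ m\ge0,\ 0\le\lambda\le\Lambda\}<\tfrac14\qquad(0^0:=1).
\]
We fix $\theta_2=3$, $\theta_{\pm1}=\theta\in(6+\mu,6+\frac14)$ and $T\in(1,\theta/6)$.

Consider any $\lambda$-solution of this system. By \eqref{descent} and strict convexity, a path in equilibrium stays in equilibrium as long as $\zeta$ is constant. For $z_{\pm1}=1$, the equilibrium has $w_{-1}=6t$ and $w_2=6t/(1+z_2)$. For $\zeta=1$ it is $y=t(5,-1)$, with the openings $(6,4,3)t$. By \eqref{noearly}, the path therefore reaches $\ts=1$ with $\zeta=1$ and $y=y_*:=(5,-1)$.

Let $s\in N$ be such that $\ts(s)=1$, $z_{\pm1}(s)=1$ and $z_2(s)>0$. Then $w_2(s)\le3$ by \eqref{criterion}, and $\cE(s)\le\cE(1,y_*,\zeta(s))$ by \eqref{descent}. The gradient of $\cE(1,\cdot,\zeta(s))$ at $y_*$ is $-3(1-z_2)\nabla w_2$, so $y_*$ is its unique minimiser on $\{w_2\le3\}$. Hence $y(s)=y_*$.

Let $\alpha$ be the last point of $N\cap\ts^{-1}(1)$ up to which $y$ has remained at $y_*$. We claim that $z_2(\alpha)=0$ or a gap starts at $\alpha$. Otherwise, points of $N$ with $z_{\pm1}=1$ and $z_2>0$ accumulate at $\alpha$ from the right. If $\ts=1$ there, the previous paragraph contradicts the choice of $\alpha$. If not, there are equilibrium points just after $\alpha$ with $\ts>1$. At these, $w_2>3$, which contradicts \eqref{criterion}.

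\emph{Step 2: springs with $\lambda\le\Lambda$.} A gap starts at $\alpha$ in either case, since $y_*$ is not an equilibrium for $z_2=0$. Also $z_2(\alpha)<1$, by the choice of $\alpha$. Write $y=(6,0)-b$, so that
\[
b(\alpha)=(1,1),\qquad w_{-1}=6-b_1+b_2,\qquad w_1=6-b_1-b_2,\qquad w_2=6-b_1-2b_2 .
\]
For $z_{\pm1}=1$, the unconstrained minimisation in (ii) gives
\[
b_j^+=r_jb_j+(1-r_j)\,p/3,\qquad p=z_2w_2^+ .
\]
In the first step, $w_2^+=3+c(3-p)$ with $c>0$. So $0\le p<3$ and $w_2^+>3$, and pad 2 is destroyed. Further gaps follow as long as $b\ne0$, and after $m$ of them
\[
b_j=(1-p/3)\,r_j^m+(p/3)\,r_j^{m-1}\in[0,1],
\]
with $p$ from the first step. All openings are positive, and $w_{\pm1}\le6+\mu<\theta$. By induction, the constraint is inactive and the pads $\pm1$ survive. The path arrives at the equilibrium $(6,0)$ and continues with $y=(6t,0)$, where $6t<\theta$. At $t=1$ the energy drops from $-45$ to $-54$, of which $\frac92$ is spent on pad 2. Thus $\zeta(1)$ has mean $\frac23$, and $\cD(1)=\frac92$.

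\emph{Step 3: springs with $\lambda=\infty$.} Now $z_2(\alpha)=0$ and $\alpha\notin Z$. The time is frozen until an equilibrium is reached, and this must happen because $T>1$. In the fast time $\sigma=\int_\alpha^s\rho$, as long as the pads $\pm1$ are intact, \eqref{fast} gives
\[
y=\big(6-e^{-3\sigma},\,-e^{-3\sigma/2}\big),\qquad w_{-1}=6+e^{-3\sigma/2}-e^{-3\sigma},\qquad w_1<6 .
\]
The maximum of this $w_{-1}$ is $6+\frac14$, so it reaches $\theta$ with a positive derivative in $\sigma$. Near that point,
\[
w_{-1}'=\rho\,\big(18-w_{-1}-\tfrac54z_{-1}w_{-1}-\tfrac34w_1\big),
\]
and the bracket is positive for every $z_{-1}\le1$. Hence the state is not an equilibrium, and \eqref{criterion} forces $\rho=0$ until $z_{-1}=0$. At the end of the plateau the state is an equilibrium with $z_{-1}=z_2=0$. Its openings are positive, and $w_1=18/(1+\frac54z_1)\ge8>\theta$. So $z_1=0$ too, $y=(18,0)$ and $\cE=-162$. Thus $\zeta(1)=0$ and $\cD(1)=117-\frac92-\theta^2>73$.

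\emph{Step 4: the elastic specimen.} Take an isotropic stem $(-1,1)\times(1,2)$ with moduli $\mathbb C_0$, clamped at its top. Displace its base rigidly, with the vertical component $y_1+\varphi x_1$ and a free horizontal translation. By symmetry, the least energy is $\frac12(c_1y_1^2+c_2\varphi^2)$ with $c_1,c_2>0$. Scale $\mathbb C_0$ so that $c_1=1$, and put $\ell=\sqrt{c_2}/2$ and $y_2=\ell\varphi$. This energy is then $\frac12(y_1^2+4y_2^2)$.

Let $\Omega_1$ consist of the stem joined to the beam $B=(-3\ell-1,3\ell+1)\times(0,1)$. Let $\Omega_2$ consist of the block $(-3\ell,3\ell)\times(-2,-1)$, clamped at its bottom, and three teeth $(i\ell-\frac\delta2,i\ell+\frac\delta2)\times[-1,0)$, $i=-1,1,2$. The tops of the teeth form $\Gamma$. We set $\mathbb C=\mathbb C_0/\eps$ in $B\cup\Omega_2$, $\kappa_{\rm N}=1/\delta$, $\kappa_{\rm T}=0$, and $a=\theta_i^2/(2\delta)$ on the $i$th tooth. A uniform vertical traction of resultant $18t$ acts on the free upper side of $B$. Rescaling the pads to unit length gives the same $\Gamma$, $\phi$ and $a$ as in Step 1, with $Wu=\jump u_{\rm N}$.

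Let $V_0\subset V$ be the fields that vanish on $\Omega_2$ and are rigid on $B$. Let $Ly\in V_0$ be the field of least energy with given $y$. Then $L:\R^2\to V$ is an isometry, and its adjoint $L^*$ assigns to each field in $V_0$ its parameters $y$. By Korn's inequality on $B$ and on $\Omega_2$, and an extension into the stem, every $u\in V$ lies within $C_\delta\sqrt\eps\|u\|$ of $V_0$ in $H^1$. On $V_0$, the opening varies by $O(\delta)\|u\|$ across a pad. So, for $\eps=\eps(\delta)$ small enough,
\begin{equation}\label{stiff}
\|Wu-W_0L^*u\|_4+|\langle f(t),u\rangle-18t(L^*u)_1|\le C\delta\|u\|,\qquad\|WLy-W_0y\|_\infty\le C\delta\|y\| .
\end{equation}
In particular, the constants in Proposition~\ref{p:stab} do not depend on $\delta$.

Let $(u^k,\zeta^k)$ solve \eqref{scheme} for the specimen, and let $y^k$ solve \eqref{step-q} for the springs, with the same $\zeta^k$. Put $e_1=(1,0)$. By \eqref{stiff}, $L(y^k+C\delta e_1)$ and $L^*u^k+C\delta e_1$ are admissible in the respective inequalities \eqref{VI}. Add these inequalities and use \eqref{est} and \eqref{stiff}. The adhesive term has the right sign, and $h^k=u^k-Ly^k$ satisfies
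\[
\lambda_n\langle D(h^k-h^{k-1}),h^k\rangle+\|h^k\|^2\le C\delta,\qquad h^0=0 .
\]
At an index maximising $\|h^k\|$ the first term is nonnegative, so $\max_k\|h^k\|^2\le C\delta$. By \eqref{maximal}, applied with the sum of the two systems of nodes, $\max_k|Wu^k-W_0y^k|\to0$ in $L^2$ as $\delta\to0$. Hence $(y^k,\zeta^k)$ solves \eqref{scheme} for the springs, with a tolerance enlarged by $o(1)$ in $L^1$.

Suppose that the assertion fails for the specimens of a sequence $\delta_n\to0$. We may assume that the offending solutions all have $\lambda=\infty$, or that their ratios converge in $[0,\Lambda]$. Since $a$ is independent of $w$, \eqref{balance} expresses $\cD(1)$ through the final state and the work of the load. By Proposition~\ref{p:rev}, we can replace the $n$th solution by a discrete one with the same final damage, and with this expression changed by at most $1/n$. We can also arrange \eqref{regime} and $\|\eta_n\|_1\to0$. The associated discrete solutions of the spring system have the same final damage, and the same loss up to $o(1)$. By Proposition~\ref{p:conv}, a subsequence of them converges to a $\lambda$-solution of the spring system. This contradicts Step 2 or Step 3.
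\end{proof}

By Propositions~\ref{p:conv} and \ref{p:visc}, for this specimen no limit of the scheme with $\chi\le\Lambda\tau$ is a vanishing-viscosity limit. Nor is its energy gap the mass of any Kelvin--Voigt defect measure. For general data, the condition $\tau/\chi\to0$ is therefore both sufficient and necessary for all limits of the scheme to be $\infty$-solutions.

\end{document}
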